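\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\Id}{\mathrm{Id}}

\title{Sharp Uniform Rates for Nonlinear Factor Models\\ without Rank or Identification Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine minimax rates for uniform estimation of the mean matrix in a nonlinear factor model with $n$ units, $p$ features, $r$ latent variables and $\beta$-smooth latent functions. Local principal component analysis is known to reach Stone's rate when the features identify the latent variables and their derivatives satisfy a rank condition. We show that the rank condition is unnecessary: under identification alone, linear programming attains the optimal entrywise rate with two moments of the errors. If the features are smoothly indexed by latent variables of their own, identification is unnecessary too, and the optimal entrywise rate is the slower of two Stone rates. Under smoothness alone no estimator is entrywise consistent, but for sub-Gaussian errors every unit's mean vector can be estimated at the optimal root mean squared rate $n^{-\beta/(2\beta+r)}+\sqrt{\log n/p}$. Upper and lower bounds match, including logarithms, for all relative sizes of $n$ and $p$.
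\end{abstract}

\section{Introduction}

Large panels and networks are often driven by a few unobserved characteristics of each unit. When the way these characteristics enter the data is unknown, one is led to the nonlinear factor model
\begin{equation}\label{eq:model}
x_{il}=\eta_l(\alpha_i)+u_{il},\qquad 1\le i\le n,\quad 1\le l\le p,
\end{equation}
with latent variables $\alpha_i\in\R^r$ and unknown $\beta$-smooth functions $\eta_l$. The target is the matrix $H=(\eta_l(\alpha_i))$. Imputing a counterfactual for a given unit and period requires accuracy at that entry, so the losses of interest are uniform ones.

With observed $\alpha_i$, each column would be a nonparametric regression, with uniform rate $(\log n/n)^{\beta/(2\beta+r)}$ (Stone, 1982). Feng (2023, Theorem 4.2 and Corollary 4.2.1) showed that local principal component analysis (PCA) attains this rate with latent $\alpha_i$. The optimality statement there uses three conditions beyond smoothness. The features must be \emph{informative}, meaning that distinct latent values give proportionally distinct mean vectors. The local principal components must be strong and spread out, which is verified through a \emph{rank condition} on all derivatives of order below $\beta$. Finally, the errors need enough moments, more than six when $p\asymp n$.

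We ask which of these conditions are needed, and what the best rate is without them. Table \ref{tab} gives the answer. It uses the rates
\begin{align*}
\psi_1&=\Big(\frac{\log(np)}{n}\Big)^{\frac{\beta}{2\beta+r}}+\sqrt{\frac{\log(np)}{p}},\\
\psi_2&=\Big(\frac{\log(np)}{n}\Big)^{\frac{\beta}{2\beta+r}}+\Big(\frac{\log(np)}{p}\Big)^{\frac{\bar\beta}{2\bar\beta+\bar r}},\qquad
\psi_3=n^{-\frac{\beta}{2\beta+r}}+\sqrt{\frac{\log n}{p}}.
\end{align*}
Here $\bar\beta$ and $\bar r$ are the smoothness and dimension on the feature side of a two-way model $\eta_l(\alpha_i)=\eta^\circ(\alpha_i,\varpi_l)$.

\begin{table}[h]
\centering
\caption{Minimax rates (each capped at one)}\label{tab}
\begin{tabular}{cllc}
\hline\hline
&Condition besides smoothness&Loss&Rate\\\hline
(a)&informative features&largest entry&$\psi_1$\\
(b)&two-way model&largest entry&$\psi_2$\\
(c)&none&largest row, in root mean square&$\psi_3$\\
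(d)&none&largest entry&$1$\\\hline
\end{tabular}
\end{table}

First, we remove the rank and higher moment conditions (Theorem \ref{thm:inf}). The estimator runs in polynomial time and needs only bounded variances. Deaner, Hsiang and Zeleneev (2026) avoid local PCA by kernel smoothing under an injectivity condition, but do not exploit smoothness beyond Lipschitz continuity. Aalipur and Kilby (2026) obtain Lipschitz rates for graphons under quantitative identifiability. Freeman and Kristensen (2026) use singular functions as proxies for the latent variables under injectivity and immersion conditions.

Second, in two-way models we remove informativeness as well (Theorem \ref{thm:two}). This is our main result. It follows from an entrywise oracle inequality valid for every mean matrix (Theorem \ref{thm:oracle}). Without identification, rates for such models have mainly been studied in the Frobenius norm (Gao, Lu and Zhou, 2015; Xu, 2018). The closest entrywise result we know is the pointwise bound of Sadhukhan, Paul and Dwivedi (2024) for $\beta=\bar\beta\le1$, whose bias term is at least of order $\sqrt{\psi_2}$ up to logarithms. For a Lipschitz function of two scalars and $n=p$, their bound is at best $n^{-1/6}$. We obtain the optimal $(\log n/n)^{1/3}$, and $n^{-1/4}$ in polynomial time.

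Third, we treat \eqref{eq:model} with no condition on the latent functions other than smoothness (Theorem \ref{thm:row}). Entrywise consistency is then impossible, but for sub-Gaussian errors every row can be estimated at rate $\psi_3$. Zhang, Levina and Zhu (2017) introduced this loss for piecewise Lipschitz graphons and proved the bound $(\log n/n)^{1/4}$.

Finally, we prove matching lower bounds (Theorem \ref{thm:lower}). Our optimal estimators in rows (b) and (c) are not polynomial-time procedures. We also estimate only $H$, and not the local factors and loadings studied by Feng (2023).

Section \ref{sec:model} states the assumptions, Section \ref{sec:est} the estimators and Section \ref{sec:main} the results. Section \ref{sec:app} gives applications and Section \ref{sec:concl} concludes. All proofs are in the Appendix.

\section{Nonlinear Factor Model}\label{sec:model}

Write \eqref{eq:model} as $X=H+U$, with rows $x_i$, $H_i$ and $u_i$, and let $\eta=(\eta_1,\dots,\eta_p)^\top$. For $\beta>0$ put $m=\lceil\beta\rceil-1$. The H\"older class $\Sigma(\beta,L)$ consists of the functions whose partial derivatives of order at most $m$ are continuous and bounded by $L$, and whose derivatives of order $m$ are $(\beta-m)$-H\"older with constant $L$.

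\begin{assumption}[Regularities]\label{as:reg}\leavevmode
\begin{itemize}
\item[(a)] The $\alpha_i$ are i.i.d.\ on a compact convex set $\cA\subset\R^r$ with nonempty interior, and have a density bounded away from zero on $\cA$.
\item[(b)] Every $\eta_l$ belongs to $\Sigma(\beta,L)$.
\item[(c)] Given all latent variables, the $u_{il}$ are independent, centered, and have variances at most $\sigma^2$.
\end{itemize}
\end{assumption}

Rows (a) and (b) of Table \ref{tab} each add one of the next two assumptions.

\begin{assumption}[Informativeness]\label{as:inf}
$\beta>1$, and for some $\kappa>0$ we have $p^{-1/2}\|\eta(a)-\eta(a')\|\ge\kappa\|a-a'\|$ for all $a,a'\in\cA$.
\end{assumption}

For each of the three distances in Examples 4.1--4.3 of Feng (2023), the matching assumption of that paper gives this inequality for pairs of sample points, by Cauchy--Schwarz. The sample becomes dense and the gradients are equicontinuous, so for large $n$ the inequality extends to $\cA$ with a smaller $\kappa$.

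\begin{assumption}[Two-way model]\label{as:two}
$\eta_l(a)=\eta^\circ(a,\varpi_l)$, where the $\varpi_l$ are independent of the $\alpha_i$ and satisfy Assumption \ref{as:reg}(a) on a set $\bar\cA\subset\R^{\bar r}$. For all $a$ and $\varpi$, $\eta^\circ(\cdot,\varpi)\in\Sigma(\beta,L)$ and $\eta^\circ(a,\cdot)\in\Sigma(\bar\beta,L)$.
\end{assumption}

Here $\eta^\circ$ need not be injective in either argument, and it may change with $(n,p)$.

\subsection{Notation}

\textbf{Matrices.} The Euclidean norm is $\|\cdot\|$. For a matrix $D$, the entrywise maximum, operator and Frobenius norms are $\|D\|_{\max}$, $\|D\|_{\rm op}$ and $\|D\|_F$, and $\|D\|_{\rm row}=\max_i\|D_{i\cdot}\|/\sqrt p$. Index sets used as subscripts select submatrices.

\textbf{Weights and truncation.} For an index set $I$ and an integer $1\le K\le|I|$, let
\[
\cW_K(I)=\{w\in\R^I:\ \|w\|_1\le1,\ \|w\|_\infty\le1/K\}.
\]
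Put $s^2=L^2+\sigma^2$ and $T_\tau(x)=\max\{-\tau,\min\{x,\tau\}\}$, and define
\[
\tau_K=s\sqrt{K/\log(np)},\qquad \lambda_K=s\sqrt{\log(np)/K}.
\]

\textbf{Constants.} Positive constants $c,C$ depend only on the constants and supports in the assumptions and on the tuning constant $A$. Minimizers are chosen measurably.

\section{Estimation Procedure}\label{sec:est}

There is one procedure for each of rows (a)--(c). None computes local principal components. The first two return a weighted average of entries in the target column, as in synthetic control (Abadie, Diamond and Hainmueller, 2010). They handle heavy tails by truncation, a standard device (see Catoni, 2012).

\subsubsection*{Polynomial Balancing}

The inner products of a unit with other units, which underlie the pseudo-max distance of Zhang, Levina and Zhu (2017), are smooth functions of its latent variable. We use them as redundant coordinates and balance all their low-degree monomials. This resembles local polynomial regression on an unknown manifold (Bickel and Li, 2007), but no design matrix is inverted. For a unit $i\in I$ and an array $z=(z_{jk})_{j\in I,k\notin I}$ with rows $z_j$, let
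\[
\Psi_i(w;z)=\max_{1\le d\le m}\ \max_{k_1,\dots,k_d\notin I}\Big|\sum_{j\in I}w_j\prod_{\nu=1}^d(z_{jk_\nu}-z_{ik_\nu})\Big|+\sum_{j\in I}|w_j|\,\|z_j-z_i\|_\infty^\beta .
\]

\begin{framed}
\noindent\textbf{Algorithm 1.} Split the units into two halves. For each entry $(i,l)$, let $I$ be the half containing $i$.
\begin{enumerate}
\item For $j\in I$, $k\notin I$, set $\hat z_{jk}=p^{-1}\sum_{t\ne l}T_{s\tau_p}(x_{jt}x_{kt})$.
\item Let $\hat w$ minimize $\Psi_i(w;\hat z)$ over $w\in A\cW_K(I)$ with $\sum_jw_j=1$.
\item Return $\hat H_{il}=\sum_{j\in I}\hat w_jT_{\tau_K}(x_{jl})$.
\end{enumerate}
\end{framed}

Step 2 is a linear program of size $O(n^m)$.

\subsubsection*{Cut-Norm Balancing}

Without informativeness, two units may differ only on a small, unknown set of features. A distance that averages over all features misses such a difference. Comparing a noisy row on \emph{every} small set of features fails too, because some set picks up pure noise. We therefore learn a short list of feature averages from other units, and balance the target unit on that list.

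Fix donor units $I$, donor features $J$, and integers $K\le|I|$ and $\bar K\le|J|$. Write $\cW=\cW_K(I)$ and $\cV=\cW_{\bar K}(J)$. For $D\in\R^{I\times J}$ define
\[
\|D\|_\square=\max_{w\in\cW,\,v\in\cV}w^\top Dv,\qquad
\|D\|_\diamond=\min_{D'}\Big\{\|D'\|_{\max}+\frac{\|D-D'\|_{\rm op}}{\sqrt{K\bar K}}\Big\}.
\]
Then $\|D\|_\square\le\|D\|_\diamond\le\|D\|_{\max}$. The first norm is a small-scale version of the cut norm of Frieze and Kannan (1999), and the second is a tractable upper bound for it.

\begin{framed}
\noindent\textbf{Algorithm 2.} Let $N$ be one of these two norms, and let $Y=T_{\tau_{K\wedge\bar K}}(X)$ entrywise.
\begin{enumerate}
\item Let $\hat Q$ minimize $N(Y_{IJ}(Q-\Id))$ over the matrices $Q\in\R^{J\times J}$ with all columns in $A\cV$.
\item For $i\notin I$, let $\hat w_i$ minimize $\|(Y_{iJ}-w^\top Y_{IJ})\hat Q\|_\infty$ over $w\in A\cW$.
\item For $i\notin I$ and $l\notin J$, return $\hat H_{il}=\hat w_i^\top Y_{Il}$.
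\end{enumerate}
\end{framed}

The columns of $\hat Q$ need not average truly similar features. We use only that $\hat Q$ nearly preserves all block averages of $H$. Cut-norm fitting appears in Borgs, Chayes, Cohn and Ganguly (2021), and denoising before synthetic control in Amjad, Shah and Shen (2018). Agarwal, Dahleh, Shah and Shen (2026) also impute single entries by weighting donors.

\subsubsection*{Urn Aggregation}

The last procedure learns a short list of vectors that contains a good approximation to \emph{every} row. It combines exponential weights (Leung and Barron, 2006; Dalalyan and Tsybakov, 2008) with the urn of Blackwell and MacQueen (1973).

Split the units into three parts $I_0,I_1,I_2$ of nearly equal size. Let $M=\binom{m+r}{r}$ and $\mathcal G=\{g\in(n^{-1}\mathbb Z)^M:\|g\|_1\le A\}$. A \emph{patch} is a tuple $F=(S_1,\dots,S_M)$ of $K$-element subsets of $I_0$. For $g\in\mathcal G$ put
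\[
\theta(F,g)=\sum_{k=1}^Mg_k\,\frac1K\sum_{j\in S_k}x_j\in\R^p.
\]
Define a prior $\Pi$ on $(F_j,g_j)_{j\in I_1}$ as follows. The $g_j$ are independent, uniform on $\mathcal G$, and independent of the patches. After $k$ patches have been drawn, the next is uniform over all patches with probability $1/(k+1)$, and otherwise repeats a uniformly chosen earlier draw. This law is exchangeable.

\begin{framed}
\noindent\textbf{Algorithm 3.}
\begin{enumerate}
\item Draw $(F_j,g_j)_{j\in I_1}$ from the law proportional to
\[
\Pi\cdot\exp\Big\{-\frac1{8\sigma^2}\sum_{j\in I_1}\|x_j-\theta(F_j,g_j)\|^2\Big\},
\]
and set $\tilde\theta_j=\theta(F_j,g_j)$.
\item Form the list $\mathcal L=\{\sum_{k=1}^Mg_k\tilde\theta_{j_k}:g\in\mathcal G,\ j_1,\dots,j_M\in I_1\}$.
\item For $i\in I_2$, let $\hat H_i$ be the element of $\mathcal L$ nearest to $x_i$. Rotate the three parts to cover all units.
\end{enumerate}
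\end{framed}

\section{Main Results}\label{sec:main}

In Theorems \ref{thm:inf}, \ref{thm:two} and \ref{thm:row}, $A$ is any fixed number at least as large as the constant $A_0$ of Lemma \ref{lem:int}, taken on both sides in a two-way model. These theorems hold whenever the stated rate is at most a small constant $c$. Otherwise the zero estimator, whose error is at most $L$, already attains the rate.

\subsection{Informative Features}

\begin{thm}\label{thm:inf}
Under Assumptions \ref{as:reg} and \ref{as:inf}, Algorithm 1 with $K=\lceil n(\log(np)/n)^{r/(2\beta+r)}\rceil$ satisfies $\|\hat H-H\|_{\max}\le C\psi_1$ with probability at least $1-C/(np)$.
\end{thm}

No condition on local eigenvalues, eigenvectors or higher derivatives appears. For example, let $r=1$ and let all features but one be affine in $\alpha_i$. The Gram matrix of the derivatives up to order two then has an eigenvalue of order at most $1/p$. Theorem A.4 of Feng (2023) therefore supports at most a local linear approximation, with rate $n^{-2/5}$. For $p\asymp n$, Theorem \ref{thm:inf} gives $(\log n/n)^{\beta/(2\beta+1)}$ for every $\beta>1$.

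\subsection{Two-Way Models}

We begin with a bound that needs no latent structure. For a matrix $H$, let $b$ be the smallest number with the following two properties:
\begin{itemize}
\item for each $i\notin I$, some $w\in A\cW$ satisfies $\|H_{i\cdot}-w^\top H_{I\cdot}\|_\infty\le b$;
\item for each $l\le p$, some $v\in A\cV$ satisfies $\|H_{Il}-H_{IJ}v\|_\infty\le b$.
\end{itemize}
Thus $b$ is the bias of the best spread-out weights, chosen with knowledge of $H$.

\begin{thm}[Entrywise oracle inequality]\label{thm:oracle}
Let $n,p\ge2$ and $A\ge1$. Suppose the $x_{il}$ are independent, with $\E x_{il}=H_{il}$ and $\E x_{il}^2\le s^2$. With probability at least $1-3(np)^{-2}$, Algorithm 2 with $N=\|\cdot\|_\square$ satisfies
\[
\max_{i\notin I,\,l\notin J}|\hat H_{il}-H_{il}|\le7A^2b+156A^3\lambda_{K\wedge\bar K}.
\]
With $N=\|\cdot\|_\diamond$, the bound holds with probability at least $1-4(np)^{-2}$ after adding $C_*A^2s\sqrt{(n\vee p)/(K\bar K)}$, where $C_*$ is an absolute constant.
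\end{thm}

Up to constants, the estimator thus attains the bias and noise level of oracle weights that it never learns. No separation between rows or between columns is required.

\begin{thm}\label{thm:two}
Suppose Assumptions \ref{as:reg} and \ref{as:two} hold, and let $I,J$ be fixed sets with $|I|\ge n/5$ and $|J|\ge p/5$. Each of the following holds with probability at least $1-C/(np)$.
\begin{itemize}
\item[(a)] Algorithm 2 with $N=\|\cdot\|_\square$ and $K=\bar K=\lceil\log(np)/\psi_2^2\rceil$ satisfies
\[
\max_{i\notin I,\,l\notin J}|\hat H_{il}-H_{il}|\le C\psi_2 .
\]
\item[(b)] Let $\epsilon=\psi_2+(n\wedge p)^{-1/(2+r/\beta+\bar r/\bar\beta)}$. Algorithm 2 with $N=\|\cdot\|_\diamond$, $K=\lceil n\epsilon^{r/\beta}\rceil$ and $\bar K=\lceil p\epsilon^{\bar r/\bar\beta}\rceil$ satisfies the same bound with $\epsilon$ in place of $\psi_2$.
\end{itemize}
Letting $I$ and $J$ range over the halves of the units and of the features gives the same bounds for $\|\hat H-H\|_{\max}$.
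\end{thm}

When $n\asymp p$ and both sides have the same smoothness and dimension, part (a) is exactly Stone's rate, with neither identification nor a rank condition.

\begin{remark}[Unknown smoothness]
Take $K=\bar K\in\{1,2,4,\dots\}$. As $K$ grows, $b$ increases and $\lambda_K$ decreases. So the values with $b\le\lambda_K$ form an initial segment, ending at some $K^*$. For these values the true block lies within $163A^3\lambda_K$ of the estimate. Following Lepski (1991), intersect these sup-norm balls in increasing order of $K$ for as long as the intersection is nonempty, and report a point of it. The error is at most $326A^3\lambda_{K^*}$. The proof of Theorem \ref{thm:two} gives $b\le C\psi_2$ for all $K\le\log(np)/\psi_2^2$, so $\lambda_{K^*}\le C\psi_2$. Hence only upper bounds for $s$ and $A_0$ are needed.
\end{remark}

\begin{remark}[Computation]
Part (b) solves a semidefinite program and linear programs. We do not prove a computational lower bound, but there is reason to expect a gap. For $n=p$, a bump of height $\epsilon$ in $\eta^\circ$ plants a submatrix with about $n\epsilon^{r/\beta}$ rows and $n\epsilon^{\bar r/\bar\beta}$ columns. Its singular value equals the noise level $\sqrt n$ exactly at the second term of the rate in (b). Below this threshold, low-degree polynomials fail in the symmetric planted submatrix problem (Schramm and Wein, 2022).
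\end{remark}

\subsection{Smoothness Alone}

\begin{thm}\label{thm:row}
Suppose Assumption \ref{as:reg} holds and, given the latent variables, $\E e^{tu_{il}}\le e^{\sigma^2t^2/2}$ for all $t\in\R$. Algorithm 3 with $K=\lceil n^{2\beta/(2\beta+r)}\rceil$ satisfies $\|\hat H-H\|_{\rm row}\le C\psi_3$ with probability at least $1-C/n$.
\end{thm}

The first term of $\psi_3$ is the cost of learning $\eta$ from observed $\alpha_i$. The second is the cost of locating all units when $\eta$ is known. Knowing neither costs only a constant factor.

\subsection{Lower Bounds}

\begin{thm}\label{thm:lower}
Let the latent variables be uniform on unit cubes, and let the errors be i.i.d.\ $N(0,\sigma^2)$ and independent of them. In row (a) assume $\kappa\le L/(2\sqrt r)$. There is $c>0$ such that, for each row of Table \ref{tab} with its loss and its rate $\psi$,
\[
\inf_{\hat H}\ \sup\ \P\{\mathrm{loss}(\hat H,H)\ge c(\psi\wedge1)\}\to1\qquad\text{as }n\wedge p\to\infty .
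\]
The infimum includes randomized estimators. The supremum is over the latent functions allowed in that row.
\end{thm}

Row (d) shows that an entrywise result needs some link between the features. The proof for row (b) uses a single function $\eta^\circ$, so knowing $\eta^\circ$ does not improve the worst-case rate.

\section{Application: Synthetic Controls and Networks}\label{sec:app}

Algorithm 2 never reads the block $I^c\times J^c$. Theorem \ref{thm:two} therefore recovers every untreated mean in a two-way panel where fixed sets of up to four fifths of the units and periods are treated. Theorem 6.1 of Feng (2023) covers one treated unit and a fixed number of periods, in the one-way model.

Suppose next that entries are observed independently with known probability $\pi$. Divide the observed entries by $\pi$ and set the others to zero. This keeps the means and replaces $s^2$ by $s^2/\pi$. Theorem \ref{thm:oracle} then gives the rate $\psi_2$ with denominators $\pi n$ and $\pi p$.

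For an undirected graph drawn from a $\beta$-smooth graphon, split the nodes into four groups. To estimate the probability of the edge $\{i,l\}$, take for $I$ and $J$ two groups containing neither endpoint. The edges read by Algorithm 2 are distinct, hence conditionally independent. The proof of Theorem \ref{thm:two} applies unchanged and estimates all edge probabilities uniformly at rate $(\log n/n)^{\beta/(2\beta+r)}$.

\section{Conclusion}\label{sec:concl}

Optimal uniform estimation of a nonlinear factor structure needs no rank condition. Entrywise, either informativeness or smoothness across features suffices, and one cannot drop both. Row by row, smoothness in the unit's latent variable is enough. The best rates attainable in polynomial time without informativeness remain open, as does the extension to dependent errors.

\appendix
\section{Proofs}

\subsection{Useful Lemmas}

The three lemmas below are proved in Section \ref{sec:lemproofs}.

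\begin{lem}[Truncated sums]\label{lem:tr}
Let $\zeta_j$ be independent with $\E\zeta_j^2\le s^2$, and let $\|w\|_1\le1$ and $\|w\|_\infty\le1/k$. If $x/k\le4\log(np)/K$, then with probability at least $1-2e^{-x}$,
\[
\Big|\sum_jw_j\{T_{\tau_K}(\zeta_j)-\E\zeta_j\}\Big|\le12\lambda_K .
\]
Moreover, $|\E T_{\tau_K}(\zeta_j)-\E\zeta_j|\le\lambda_K$.
\end{lem}

\begin{lem}[Local interpolation]\label{lem:int}
There are constants $A_0\ge1$ and $c_0>0$, depending only on $m$, $r$ and $\cA$, with the following properties.
\begin{itemize}
\item[(i)] For $a\in\cA$ and $0<h\le\operatorname{diam}\cA$, the set $\cA\cap B(a,h)$ contains disjoint balls $B_1,\dots,B_M$ of radius $c_0h$. For all probability measures $\mu_k$ on $B_k$ and all $x\in\cA\cap B(a,h)$, there is $g\in\R^M$ with $\|g\|_1\le A_0$, $\sum_kg_k=1$ and
\[
\Big|f(x)-\sum_kg_k\int f\,d\mu_k\Big|\le CL'h^\beta\qquad\text{for all }f\in\Sigma(\beta,L').
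\]
\item[(ii)] Let Assumption \ref{as:reg}(a) hold, let $|I|\ge n/5$ and $1\le K\le cn$, and put $h=C_1(K/n)^{1/r}$ for a large constant $C_1$. With probability at least $1-nMe^{-8K}$, for every $i$, each of the balls attached to $(\alpha_i,h)$ contains at least $K$ points $\alpha_j$ with $j\in I$. On this event every $i$ has weights $w^*\in A_0\cW_K(I)$ that sum to one, are supported on $\{j:\|\alpha_j-\alpha_i\|\le h\}$, and satisfy
\[
\Big|f(\alpha_i)-\sum_jw^*_jf(\alpha_j)\Big|\le CL'h^\beta\qquad\text{for all }f\in\Sigma(\beta,L').
\]
\end{itemize}
\end{lem}

\begin{lem}[Independent coins]\label{lem:coin}
Suppose that, given a $\sigma$-field $\mathcal F$, we have $H=H_0+\sum_{t=1}^{k}\xi_t\Delta_t$, where the $\xi_t\in\{0,1\}$ are independent fair coins. Let $H_0$ and the $\Delta_t$ be $\mathcal F$-measurable, with the $\Delta_t$ disjointly supported. Let the errors be i.i.d.\ $N(0,\sigma^2)$, independent of $\mathcal F$ and of the coins. Consider any guesses of the coins based on $X$ and $\mathcal F$. With conditional probability tending to one as $k\to\infty$, uniformly over the guesses:
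\begin{itemize}
\item[(i)] if all $\|\Delta_t\|_F^2\le\sigma^2\log k$, at least one guess is wrong;
\item[(ii)] if all $\|\Delta_t\|_F^2\le\sigma^2$, at least $k/4$ guesses are wrong.
\end{itemize}
\end{lem}

\subsection{Proofs of Main Results}

\subsubsection*{Proof of Theorem \ref{thm:inf}}

Fix a half $I$, and put $\tilde\eta=\eta/\sqrt p$. For $k\notin I$ let $z_k(a)=\tilde\eta(a)^\top\tilde\eta(\alpha_k)$, so that $z_k\in\Sigma(\beta,L^2)$. Write $z(a)=(z_k(a))_{k\notin I}$ and $z_{jk}=z_k(\alpha_j)$.

Since $\psi_1\le c$, we have $K\ge\log(np)$, and $n/\log(np)$ is large. Hence, with probability at least $1-C/(np)$, the event of Lemma \ref{lem:int}(ii) holds and the points $(\alpha_k)_{k\notin I}$ form a $\delta_0$-net of $\cA$. Here $\delta_0$ is a small constant fixed in Step 1. We condition on such latent variables.

\emph{Step 1: the coordinates separate points.} We claim that
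\begin{equation}\label{eq:sep}
\|z(a')-z(a)\|_\infty\ge c\|a'-a\|\qquad\text{for all }a,a'\in\cA.
\end{equation}
The argument follows the proof of Theorem A.2 in Feng (2023). The Jacobian $\nabla\tilde\eta$ is bounded and $\nu$-H\"older in operator norm, with $\nu=\min\{\beta-1,1\}$. Assumption \ref{as:inf} gives $\|\nabla\tilde\eta(a)e\|\ge\kappa$ for unit vectors $e$, first in the interior and then on $\cA$ by continuity.

Write $a'-a=te$ with $t>0$ and $\|e\|=1$, and fix a small $h_0$. Suppose first that $t\le h_0$. By Lemma \ref{lem:int}(i), the set $\cA\cap B(a,h_0)$ contains points $x,x'$ with $x'-x=c_0h_0e$. Then
\[
\tilde\eta(a')-\tilde\eta(a)=t\{\nabla\tilde\eta(a)e+O(h_0^\nu)\},\qquad
\tilde\eta(x')-\tilde\eta(x)=c_0h_0\{\nabla\tilde\eta(a)e+O(h_0^\nu)\}.
\]
For $h_0$ small enough, it follows that
\[
\{\tilde\eta(a')-\tilde\eta(a)\}^\top\{\tilde\eta(x')-\tilde\eta(x)\}\ge c_0h_0\kappa^2t/2 .
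\]
If $t>h_0$, this inequality holds with $x=a$ and $x'=a'$ by Assumption \ref{as:inf}. Moving $x$ and $x'$ to the nearest net points $\alpha_k,\alpha_{k'}$ changes the left side by at most $Ct\delta_0$. The left side is then a difference of two coordinates of $z(a')-z(a)$. Taking $\delta_0$ small proves \eqref{eq:sep}.

\emph{Step 2: balance controls bias.} Fix $i\in I$ and put $a=\alpha_i$. By \eqref{eq:sep} and continuity, $\|\nabla z(a)v\|_\infty\ge c\|v\|$ for all $v\in\R^r$. By Hahn--Banach, there is a matrix $B$ with $B\nabla z(a)=\Id_r$ whose rows have $\ell_1$-norm at most $1/c$.

Let $\zeta(x)=B\{z(x)-z(a)\}$. Its components lie in $\Sigma(\beta,C)$, and $\zeta(a)=0$, $\nabla\zeta(a)=\Id_r$. For multi-indices with $1\le|\gamma|\le m$, Taylor's theorem gives
\[
\zeta(x)^\gamma=(x-a)^\gamma+\sum_{|\gamma|<|\gamma'|\le m}c_{\gamma\gamma'}(x-a)^{\gamma'}+O(\|x-a\|^\beta)
\]
uniformly on $\cA$, with $|c_{\gamma\gamma'}|\le C$. This system is unitriangular, so it has a bounded inverse. Substituting in the Taylor expansion of $\eta_l$ gives
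\[
\eta_l(x)-\eta_l(a)=\sum_{1\le|\gamma|\le m}c_{l\gamma}\,\zeta(x)^\gamma+O(\|x-a\|^\beta),\qquad|c_{l\gamma}|\le C.
\]
Each $\zeta^\gamma$ is a linear combination of monomials of degree $|\gamma|$ in the coordinates of $z(x)-z(a)$, with coefficients of bounded $\ell_1$-norm. By \eqref{eq:sep} the remainder is $O(\|z(x)-z(a)\|_\infty^\beta)$. So whenever $\sum_jw_j=1$,
\begin{equation}\label{eq:bias}
\Big|\sum_jw_jH_{jl}-H_{il}\Big|\le C\Psi_i(w;z).
\end{equation}

\emph{Step 3: the fitted weights are balanced.} The monomials in $z(\cdot)-z(\alpha_i)$ of degree $1,\dots,m$ lie in $\Sigma(\beta,C)$ and vanish at $\alpha_i$. Also $z$ is Lipschitz into $\ell_\infty$. The weights of Lemma \ref{lem:int}(ii) therefore satisfy $\Psi_i(w^*;z)\le Ch^\beta\le C\psi_1$.

For $j\ne k$, the products $x_{jt}x_{kt}$ are independent over $t$, with means $H_{jt}H_{kt}$ and second moments at most $s^4$. Apply Lemma \ref{lem:tr} with $s^2$ in place of $s$, with $p$ in place of $K$ and $k$, and with $x=4\log(np)$. A union bound over $(j,k,l)$ gives, with probability at least $1-C/(np)$,
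\[
\|\hat z-z\|_{\max}\le12s\lambda_p+L^2/p\le C\psi_1 .
\]
Since $\beta>1$, the map $z\mapsto\Psi_i(w;z)$ is Lipschitz in $\|\cdot\|_{\max}$ on bounded sets, uniformly over $\|w\|_1\le A$. Hence
\[
\Psi_i(\hat w;z)\le\Psi_i(\hat w;\hat z)+C\psi_1\le\Psi_i(w^*;\hat z)+C\psi_1\le C\psi_1 .
\]
Finally, $\hat w$ does not depend on column $l$. Lemma \ref{lem:tr} and a union bound give $|\hat H_{il}-\sum_j\hat w_jH_{jl}|\le12A\lambda_K\le C\psi_1$ for all $(i,l)$, with probability at least $1-C/(np)$. Combining this with \eqref{eq:bias} proves the theorem.\qed

\subsubsection*{Proof of Theorem \ref{thm:oracle}}

Put $\lambda=\lambda_{K\wedge\bar K}$ and $Z=Y-H$. By the definition of $b$, there is a deterministic $Q^*$ with columns in $A\cV$ and $\|H_{IJ}(Q^*-\Id)\|_{\max}\le b$.

\emph{Step 1: noise.} With probability at least $1-3(np)^{-2}$, for all $i\notin I$ and $l\notin J$,
\begin{equation}\label{eq:noise}
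\|Z_{IJ}\|_\square\le12\lambda,\qquad
\max\big\{\|Z_{IJ}Q^*\|_{\max},\ \|Z_{iJ}\hat Q\|_\infty,\ |\hat w_i^\top Z_{Il}|\big\}\le12A\lambda .
\end{equation}
For the first bound, the maximum defining $\|\cdot\|_\square$ is attained at vectors with exactly $K$ entries $\pm1/K$ and exactly $\bar K$ entries $\pm1/\bar K$. There are at most $(2n)^K(2p)^{\bar K}\le(np)^{K+\bar K}$ such pairs. Apply Lemma \ref{lem:tr} to each, with $k=K\bar K$ and $x=2(K+\bar K)\log(np)$. The total failure probability is at most $2(np)^{-2}$.

For the second bound, $\hat Q$ is independent of $Z_{iJ}$, and $\hat w_i$ is independent of $Z_{Il}$. Apply Lemma \ref{lem:tr} conditionally, with $k=K\wedge\bar K$ and $x=4\log(np)$, to each of at most $2np$ sums. The total failure probability is at most $4(np)^{-3}\le(np)^{-2}$.

\emph{Step 2: $\hat Q$ preserves block averages.} The set $\cV$ is symmetric and convex, and its elements have $\ell_1$-norm at most one. So $\hat Qv\in A\cV$ for $v\in\cV$, and $\|Z_{IJ}(\hat Q-\Id)\|_\square\le(A+1)\|Z_{IJ}\|_\square\le24A\lambda$. We now use $\|\cdot\|_\square\le N\le\|\cdot\|_{\max}$, the optimality of $\hat Q$, and the identity $Y_{IJ}(Q^*-\Id)=H_{IJ}(Q^*-\Id)+Z_{IJ}Q^*-Z_{IJ}$. They give
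\begin{align}
\|H_{IJ}(\hat Q-\Id)\|_\square&\le N(Y_{IJ}(\hat Q-\Id))+24A\lambda\notag\\
&\le N(Y_{IJ}(Q^*-\Id))+24A\lambda\le b+36A\lambda+N(Z_{IJ}).\label{eq:Q}
\end{align}

\emph{Step 3: $\hat w_i$ agrees with the oracle on the columns of $\hat Q$.} Fix $i\notin I$. Let $w^*$ be as in the definition of $b$, and put $d=\hat w_i-w^*\in2A\cW$. Define $R(w)=(H_{iJ}-w^\top H_{IJ})\hat Q$. By \eqref{eq:noise}, for every $w\in A\cW$ the criterion in step 2 of the algorithm differs from $\|R(w)\|_\infty$ by at most $12A\lambda+12A^2\lambda\le24A^2\lambda$. Since $\|R(w^*)\|_\infty\le Ab$, we get $\|R(\hat w_i)\|_\infty\le Ab+48A^2\lambda$. Therefore
\begin{equation}\label{eq:w}
\|d^\top H_{IJ}\hat Q\|_\infty=\|R(w^*)-R(\hat w_i)\|_\infty\le2Ab+48A^2\lambda .
\end{equation}

\emph{Step 4: transfer to the target column.} Fix $l\notin J$, and take $v^*\in A\cV$ with $\|H_{Il}-H_{IJ}v^*\|_\infty\le b$. Then
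\begin{align*}
\hat H_{il}-H_{il}={}&\hat w_i^\top Z_{Il}+(w^{*\top}H_{Il}-H_{il})+d^\top(H_{Il}-H_{IJ}v^*)\\
&+d^\top H_{IJ}\hat Qv^*-d^\top H_{IJ}(\hat Q-\Id)v^* .
\end{align*}
By \eqref{eq:noise}--\eqref{eq:w}, the five terms are bounded in absolute value by
\[
12A\lambda,\quad b,\quad2Ab,\quad A(2Ab+48A^2\lambda),\quad2A^2\{b+36A\lambda+N(Z_{IJ})\}.
\]
For $N=\|\cdot\|_\square$ we have $N(Z_{IJ})\le12\lambda$, and the first claim follows.

For $N=\|\cdot\|_\diamond$, put $E=Y_{IJ}-\E Y_{IJ}$. Lemma \ref{lem:tr} gives $N(Z_{IJ})\le\lambda+\|E\|_{\rm op}/\sqrt{K\bar K}$. We use the following result of Bandeira and van Handel (2016, Corollary 3.12 and Remark 3.13), applied to the symmetric dilation. If a matrix $E$ of size at most $n\times p$ has independent centered entries, bounded by $\tau$ and with variances at most $s^2$, then for an absolute constant $C'$,
\[
\P\{\|E\|_{\rm op}\ge C's\sqrt{n+p}+t\}\le(n+p)\exp\{-t^2/(C'\tau^2)\}.
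\]
Here $\tau=2\tau_{K\wedge\bar K}$, so $\tau\sqrt{\log(np)}\le2s\sqrt n$. Thus $\|E\|_{\rm op}$ is at most an absolute multiple of $s\sqrt{n\vee p}$, with probability at least $1-(np)^{-2}$. This proves the second claim.\qed

\subsubsection*{Proof of Theorem \ref{thm:two}}

Suppose $\log(np)\le K\le cn$ and $\log(np)\le\bar K\le cp$. Apply Lemma \ref{lem:int}(ii) to the $\alpha_i$ and to the $\varpi_l$. With probability at least $1-C/(np)$,
\[
b\le C(K/n)^{\beta/r}+C(\bar K/p)^{\bar\beta/\bar r}.
\]
Given the latent variables, Theorem \ref{thm:oracle} applies. By the definition of $\psi_2$,
\[
\psi_2^{2+r/\beta}\ge\log(np)/n,\qquad\psi_2^{2+\bar r/\bar\beta}\ge\log(np)/p .
\]
In part (a), this gives $K/n\le2\psi_2^{r/\beta}$ and $\bar K/p\le2\psi_2^{\bar r/\bar\beta}$. So $b\le C\psi_2$, while $\lambda_K\le s\psi_2$.

In part (b), it gives $K\wedge\bar K\ge\log(np)/\epsilon^2$. So $b+\lambda_{K\wedge\bar K}\le C\epsilon$, and
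\[
\frac{n\vee p}{K\bar K}\le\frac{\epsilon^{-r/\beta-\bar r/\bar\beta}}{n\wedge p}\le\epsilon^2 .
\]
In both parts the assumed ranges of $K$ and $\bar K$ hold because the rate is at most a small constant.\qed

\subsubsection*{Proof of Theorem \ref{thm:row}}

Let $h=C_1(K/n)^{1/r}$. Note that
\[
p(h^{2\beta}+1/K+1/n^2)+\log n\le Cp\psi_3^2,\qquad|\mathcal G|\le n^C .
\]
With probability at least $1-C/n$, the event of Lemma \ref{lem:int}(ii) holds for both $I_0$ and $I_1$. Condition on such latent variables and fix $i\in I_2$. It suffices to prove $\|\hat H_i-H_i\|^2\le Cp\psi_3^2$ with probability at least $1-Cn^{-2}$.

Using only the latent variables, choose $K$-element sets $S_k\subset I_0$ and $S_k'\subset I_1$ of units in the $k$th ball attached to $(\alpha_i,h)$. Put $F^*=(S_1,\dots,S_M)$ and $S=\bigcup_kS_k'$.

\emph{Step 1: one patch fits the whole group $S$.} Let $\bar u_k=K^{-1}\sum_{j\in S_k}u_j$. Its coordinates are independent and sub-Gaussian with parameter $\sigma^2/K$, so $\E\exp\{K\|\bar u_k\|^2/(4\sigma^2)\}\le2^{p/2}$. Hence $\max_k\|\bar u_k\|^2\le C(p+\log n)/K$ with probability at least $1-n^{-2}$.

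For $j\in S$, apply Lemma \ref{lem:int}(i) with $x=\alpha_j$ and with $\mu_k$ the empirical measure of the latent variables in $S_k$. Round the coefficients toward zero to get $g_j^*\in\mathcal G$. This adds at most $ML/n$ to the error in each feature. Thus
\[
\|\theta(F^*,g_j^*)-H_j\|^2\le Cp\psi_3^2\qquad(j\in S).
\]

\emph{Step 2: the random draw fits $S$.} Condition on the rows outside $S$. Write $y=(F_j,g_j)_{j\in S}$ and $y^*=(F^*,g_j^*)_{j\in S}$. Let $\Theta(y)$ have rows $\theta(F_j,g_j)$, and put $R(y)=\|\Theta(y)-H_{S\cdot}\|_F^2$ and $\varrho=1/(8\sigma^2)$.

Sum the law in Algorithm 3 over the variables $y'$ indexed by $I_1\setminus S$. The marginal law $\mu$ of $y$ satisfies
\[
\mu(y)\propto\pi(y)\exp\{-\varrho\|X_{S\cdot}-\Theta(y)\|_F^2\},\qquad\pi(y)=\sum_{y'}\mu'(y')\,\Pi(y\mid y').
\]
Here $\mu'$ is the corresponding exponentially weighted law of $y'$, computed without the rows in $S$. So $\pi$ is a probability distribution that does not depend on $U_{S\cdot}$.

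By exchangeability we may draw the patches in $S$ last. There are at most $n^{KM}$ patches. Whatever $y'$ is, the first draw in $S$ therefore equals $F^*$ with probability at least $n^{-KM-1}$, and each later draw repeats it with probability at least $1/n$. As $|S|=KM$,
\[
\pi(y^*)\ge n^{-KM}(n|\mathcal G|)^{-KM}\ge n^{-CK}.
\]
Bounding the normalizing sum below by its term at $y^*$ gives
\[
\mu(y)\le\frac{\pi(y)}{\pi(y^*)}\exp\big\{-\varrho R(y)+\varrho R(y^*)+2\varrho\langle U_{S\cdot},\Theta(y)-\Theta(y^*)\rangle\big\}.
\]
The expected exponential of the last term is at most
\[
\exp\{2\varrho^2\sigma^2\|\Theta(y)-\Theta(y^*)\|_F^2\}\le\exp\{\varrho(R(y)+R(y^*))/2\}.
\]
Take expectations and sum over the $y$ with $R(y)>t$. The drawn value satisfies
\[
\P\{R(y)>t\}\le n^{CK}\exp\{-\varrho t/2+3\varrho R(y^*)/2\}.
\]
By Step 1, $R(y^*)\le CKp\psi_3^2$. So with probability at least $1-Cn^{-2}$,
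\[
\sum_{j\in S}\|\tilde\theta_j-H_j\|^2\le CKp\psi_3^2 .
\]

\emph{Step 3: selection.} On this event, each $S_k'$ contains a unit $j_k$ with $\|\tilde\theta_{j_k}-H_{j_k}\|^2\le Cp\psi_3^2$. Apply Lemma \ref{lem:int}(i) with $x=\alpha_i$ and point masses at the $\alpha_{j_k}$, and round as before. It follows that the element $\theta^\circ$ of $\mathcal L$ nearest to $H_i$ satisfies $\|\theta^\circ-H_i\|^2\le Cp\psi_3^2$.

The list has at most $n^C$ elements and is independent of $u_i$. With probability at least $1-n^{-2}$, therefore, $\langle u_i,\theta-\theta^\circ\rangle\le C\sqrt{\log n}\,\|\theta-\theta^\circ\|$ for all $\theta\in\mathcal L$. Since $\|x_i-\hat H_i\|\le\|x_i-\theta^\circ\|$,
\[
\|\hat H_i-\theta^\circ\|^2\le2\langle x_i-\theta^\circ,\hat H_i-\theta^\circ\rangle\le2\big(\|H_i-\theta^\circ\|+C\sqrt{\log n}\big)\|\hat H_i-\theta^\circ\| .
\]
Hence $\|\hat H_i-H_i\|^2\le Cp\psi_3^2$.\qed

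\subsubsection*{Proof of Theorem \ref{thm:lower}}

We use Lemma \ref{lem:coin}, guessing each coin by the nearer of the two candidate mean values. When the coins index latent functions, the supremum is at least the average over the coins. Two constructions are needed.

\emph{A bump.} Let $\phi$ be smooth and supported in $[0,1]^r$, with $0\le\phi\le1$ and $\phi=1$ on $[1/4,3/4]^r$. For $v\in\{1,\log p\}$ put
\[
h=(v/n)^{1/(2\beta+r)}\wedge1,\qquad\epsilon=c_1h^\beta,\qquad f=\epsilon\phi(\cdot/h).
\]
For small $c_1\le\sigma/2$, we have $f\in\Sigma(\beta,L)$. Since $nh^r\to\infty$, with probability tending to one some unit $i_0$ has $f(\alpha_{i_0})=\epsilon$, and
\[
\sum_if(\alpha_i)^2\le2nh^r\epsilon^2\le\sigma^2v/2 .
\]

\emph{A shift.} For an integer $G\ge1$, a uniform variable on $[0,1]$ can be written as $\tilde\alpha+\xi/(2G)$, where $\xi$ is a fair coin independent of $\tilde\alpha$. Apply this to the first coordinate of each $\alpha_i$, and condition on everything but the coins. Suppose each feature is zero or $L$ times a coordinate, and at least one feature is $La_1$. With $G=\lceil L\sigma^{-1}\sqrt{p/\log n}\rceil$, coin $i$ changes only row $i$, and
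\[
\|\Delta_i\|_F^2\le\frac{pL^2}{4G^2}\le\sigma^2\log n,\qquad\|\Delta_i\|_{\max}=\frac{L}{2G}\ge c\Big(\sqrt{\frac{\log n}p}\wedge1\Big).
\]

\emph{Row (d).} Take $\eta_1(a)=La_1$, all other features zero, and the shift with $G=1$. Then $\|\Delta_i\|_F=L/2$, so Lemma \ref{lem:coin}(i) forces an error of at least $L/4$.

\emph{Row (c).} Take $\eta_l=\xi_lf$ with $v=1$, and guess the coins from row $i_0$. By Lemma \ref{lem:coin}(ii), that row has root mean squared error at least $\epsilon/4$. Alternatively, take $\eta_l(a)=La_1$ for all $l$ and use the shift. By Lemma \ref{lem:coin}(i), some row has root mean squared error at least $L/(4G)$. These are the two terms of $\psi_3$.

\emph{Row (a).} Let the first $\lceil p/2\rceil$ features be $L$ times the coordinates of $a$, taken in rotation. For large $p$ each coordinate is used at least $p/(4r)$ times, so Assumption \ref{as:inf} holds whatever the other features are. Taking the others to be $\xi_lf$ with $v=\log p$ gives the lower bound $c\{(\log p/n)^{\beta/(2\beta+r)}\wedge1\}$. Taking them to be zero and using the shift gives $c\{(\log n/p)^{1/2}\wedge1\}$.

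\emph{Row (b).} Take $\eta^\circ(a,\varpi)=f(a)\varpi^{(1)}$ with $v=\log p$, where $\varpi^{(1)}$ is the first coordinate. Write $\varpi_l^{(1)}=\tilde\varpi_l+\xi_l/2$. Coin $l$ changes column $l$ by $(f(\alpha_i)/2)_{i\le n}$, so Lemma \ref{lem:coin}(i) forces an error of at least $\epsilon/4$. Exchanging the two sides gives the lower bound $c\{(\log n/p)^{\bar\beta/(2\bar\beta+\bar r)}\wedge1\}$.

\emph{Logarithms.} In rows (a) and (b) we have obtained the larger of $(\log p/n)^{e_1}\wedge1$ and $(\log n/p)^{e_2}\wedge1$, with $e_1,e_2\in(0,1/2]$. It remains to replace both logarithms by $\log(np)$. By symmetry assume $p\le n$. Then $\log(np)\le2\log n$, which handles the second term. If $p\ge n^{e_1}$, then $\log(np)\le(2/e_1)\log p$, which handles the first. If $p<n^{e_1}$, then
\[
(\log n/p)^{e_2}\wedge1\ge p^{-1/2}\ge n^{-e_1/2}\ge c(\log(np)/n)^{e_1},
\]
so the second term dominates.\qed

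\subsection{Proofs of Supporting Lemmas}\label{sec:lemproofs}

\paragraph{Proof of Lemma \ref{lem:tr}.}
Put $\tau=\tau_K$. Since $|T_\tau(y)-y|\le y^2/\tau$, truncation changes each mean by at most $s^2/\tau=\lambda_K$. The centered truncated variables are bounded by $2\tau$ and have variances at most $s^2$, and $\|w\|^2\le1/k$. By Bernstein's inequality, with probability at least $1-2e^{-x}$ their weighted sum is at most
\[
s\sqrt{2x/k}+2\tau x/k\le(\sqrt8+8)\lambda_K
\]
in absolute value. Adding the bias gives the result.\qed

\paragraph{Proof of Lemma \ref{lem:int}.}
(i) Let $D=\operatorname{diam}\cA$ and $B(a_0,\rho_0)\subset\cA$. By convexity, the ball
\[
a+(h/D)\{B(a_0,\rho_0)-a\}
\]
lies in $\cA\cap B(a,h)$. Translate and rescale it to the unit ball. This sends $B(a,h)$ into $B(0,2D/\rho_0)$.

Fix $M$ points in the open unit ball at which interpolation by polynomials of degree at most $m$ is unique. Take small disjoint balls of a common radius around them. By continuity, for all probability measures $\mu_k$ on these balls, the matrix $(\int y^\gamma d\mu_k)_{|\gamma|\le m,\,k\le M}$ has a uniformly bounded inverse. So for each $x\in B(0,2D/\rho_0)$ there is $g$ with $\|g\|_1\le A_0$ and $\sum_kg_k\int P\,d\mu_k=P(x)$ for all polynomials $P$ of degree at most $m$. Undo the change of scale. Taking $P=1$ gives $\sum_kg_k=1$, and taking the Taylor polynomial of $f$ at $a$ gives the error bound.

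(ii) Given $\alpha_i$, the number of units $j\in I\setminus\{i\}$ in one ball is binomial. Its mean is at least $64K$ if $C_1$ is large. By Chernoff's bound it is below $K$ with probability at most $e^{-8K}$. Take a union bound over $i$ and the balls. Then choose $K$ units in each ball, apply (i) to their empirical measures with $x=\alpha_i$, and give each chosen unit in $B_k$ the weight $g_k/K$.\qed

\paragraph{Proof of Lemma \ref{lem:coin}.}
Condition on $\mathcal F$. Given $X$, the coins are independent, and the posterior law of $\xi_t$ depends only on the entries in the support of $\Delta_t$. So the number of wrong guesses stochastically dominates the number made by the posterior modes. The posterior modes err independently, with probabilities $\Phi(-\|\Delta_t\|_F/(2\sigma))$, where $\Phi$ is the standard normal distribution function. Part (i) follows from $k\,\Phi(-\sqrt{\log k}/2)\to\infty$. Part (ii) follows from $\Phi(-1/2)>1/4$ and the law of large numbers.\qed

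\begin{thebibliography}{99}\small
\bibitem{AK} Aalipur, B. and Kilby, R. (2026). Leave-one-out neighborhood smoothing for graphons: Berry--Esseen bounds and edge-wise confidence intervals. arXiv:2602.02319.
\bibitem{ADH} Abadie, A., Diamond, A. and Hainmueller, J. (2010). Synthetic control methods for comparative case studies. \emph{J. Amer. Statist. Assoc.} 105, 493--505.
\bibitem{ADSS} Agarwal, A., Dahleh, M., Shah, D. and Shen, D. (2026). Synthetic nearest neighbors: extending synthetic controls for matrix completion with missing not at random data. arXiv:2609.13586.
\bibitem{ASS} Amjad, M., Shah, D. and Shen, D. (2018). Robust synthetic control. \emph{J. Mach. Learn. Res.} 19.
\bibitem{BvH} Bandeira, A. S. and van Handel, R. (2016). Sharp nonasymptotic bounds on the norm of random matrices with independent entries. \emph{Ann. Probab.} 44, 2479--2506.
\bibitem{BL} Bickel, P. J. and Li, B. (2007). Local polynomial regression on unknown manifolds. \emph{IMS Lecture Notes Monogr. Ser.} 54, 177--186.
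\bibitem{BM} Blackwell, D. and MacQueen, J. B. (1973). Ferguson distributions via P\'olya urn schemes. \emph{Ann. Statist.} 1, 353--355.
\bibitem{BCCG} Borgs, C., Chayes, J. T., Cohn, H. and Ganguly, S. (2021). Consistent nonparametric estimation for heavy-tailed sparse graphs. \emph{Ann. Statist.} 49. arXiv:1508.06675.
\bibitem{Cat} Catoni, O. (2012). Challenging the empirical mean and empirical variance: a deviation study. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 48, 1148--1185.
\bibitem{DT} Dalalyan, A. and Tsybakov, A. B. (2008). Aggregation by exponential weighting, sharp PAC-Bayesian bounds and sparsity. \emph{Mach. Learn.} 72, 39--61.
\bibitem{DHZ} Deaner, B., Hsiang, C.-W. and Zeleneev, A. (2026). Simple specification-free causal inference in large panels. arXiv:2503.20769.
\bibitem{Feng} Feng, Y. (2023). Optimal estimation of large-dimensional nonlinear factor models. arXiv:2311.07243. Numbering refers to the version of September 30, 2026.
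\bibitem{FK} Freeman, H. and Kristensen, D. (2026). Identification and estimation in panel data models with nonparametric two-way fixed effects. arXiv:2608.27155.
\bibitem{FrK} Frieze, A. and Kannan, R. (1999). Quick approximation to matrices and applications. \emph{Combinatorica} 19, 175--220.
\bibitem{GLZ} Gao, C., Lu, Y. and Zhou, H. H. (2015). Rate-optimal graphon estimation. \emph{Ann. Statist.} 43, 2624--2652.
\bibitem{Lep} Lepski, O. V. (1991). On a problem of adaptive estimation in Gaussian white noise. \emph{Theory Probab. Appl.} 35, 454--466.
\bibitem{LB} Leung, G. and Barron, A. R. (2006). Information theory and mixing least-squares regressions. \emph{IEEE Trans. Inform. Theory} 52, 3396--3410.
\bibitem{SPD} Sadhukhan, T., Paul, M. and Dwivedi, R. (2024). Two-sided nearest neighbors: an adaptive and minimax optimal procedure for matrix completion. arXiv:2411.12965.
\bibitem{SW} Schramm, T. and Wein, A. S. (2022). Computational barriers to estimation from low-degree polynomials. \emph{Ann. Statist.} 50, 1833--1858.
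\bibitem{Sto} Stone, C. J. (1982). Optimal global rates of convergence for nonparametric regression. \emph{Ann. Statist.} 10, 1040--1053.
\bibitem{Xu} Xu, J. (2018). Rates of convergence of spectral methods for graphon estimation. \emph{Proc. 35th International Conference on Machine Learning}.
\bibitem{ZLZ} Zhang, Y., Levina, E. and Zhu, J. (2017). Estimating network edge probabilities by neighbourhood smoothing. \emph{Biometrika} 104, 771--783.
\end{thebibliography}

\end{document}
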